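\documentclass[12pt,centertags,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Coarse totality and growth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ben Simon and Hartnick that, up to positive multiples, the growth functions of quasi-total orders are exactly the nonzero homogeneous quasimorphisms. The proof rests on one property of such an order: every group element lies either above the identity or below one fixed element. This property lets us run H\"older's classical argument directly on the growth function. It also characterizes quasi-total orders among admissible ones, without reference to an action.
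\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the correspondence between bi-invariant partial orders and homogeneous quasimorphisms developed by Ben Simon and Hartnick in \cite{BSH12, BSH}. The main theorem of \cite{BSH} singles out a class of orders, called quasi-total, whose growth functions are quasimorphisms and account for all nonzero homogeneous ones. We prove this theorem from the definitions, in three steps:
\begin{itemize}
\item[(a)] If an order is total up to a bounded error, then its growth functions are homogeneous quasimorphisms (Proposition \ref{Growth}).
\item[(b)] Quasi-total orders are total up to a bounded error (Proposition \ref{Coarse}).
\item[(c)] The integer part of a normalized homogeneous quasimorphism is the height function of an action which realizes it (Subsection \ref{SecReal}).
\end{itemize}

We first fix the terminology. Let $\leq$ be a partial order on a group $G$ which is \emph{bi-invariant}, i.e.\ preserved by left and right multiplications. Inequalities can then be multiplied, and inversion reverses them. An element $u>e$ is a \emph{dominant} if every $x\in G$ satisfies $x\leq u^n$ for some $n\geq 0$, and the order is \emph{admissible} if it has a dominant. Following Eliashberg and Polterovich \cite{EP}, one attaches to a dominant $u$ the \emph{growth function}
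\[
\gamma_u(x):=\lim_{n\to\infty}\frac{p_u(x^n)}{n},\qquad\text{where}\quad p_u(x):=\inf\{r\in\Z\mid x\leq u^r\}.
\]
A function $f:G\to\R$ is \emph{homogeneous} if $f(x^n)=nf(x)$ for all $x\in G$ and $n\in\Z$. It is a \emph{quasimorphism} if
\[
D(f):=\sup_{x,y\in G}|f(xy)-f(x)-f(y)|<\infty .
\]

The next definition is \cite[Def.~1.1]{BSH}. There it is phrased in terms of a filtration of $X$ by half-spaces $H_n$. Such a filtration is the same thing as a surjection $h:X\to\Z$, via $H_n=\{h\geq n\}$.

\begin{definition}\label{DefQT}
Let $G$ act effectively on the underlying set of a poset $(X,\preceq)$. The \emph{induced order} on $G$ is the bi-invariant partial order
\[
x\leq y\;:\Leftrightarrow\;\forall k\in G\;\forall b\in X:\ kxb\preceq kyb .
\]
It is called \emph{quasi-total} if there are constants $w,d$ and a surjection $h:X\to\Z$ such that, with $h(a,b):=h(a)-h(b)$, the following hold:
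\begin{itemize}
\item[(W)] $h(a,b)\geq w$ implies $a\succeq b$, for all $a,b\in X$;
\item[(D)] $|h(ka,kb)-h(a,b)|\leq d$ for all $k\in G$ and $a,b\in X$;
\item[(U)] there are $g\in G$ and $a_0\in X$ with $h(g^na_0)\to\pm\infty$ as $n\to\pm\infty$.
\end{itemize}
\end{definition}

The action is not required to preserve $\preceq$. We can now state the result to be proved, which is \cite[Thm.~1.2]{BSH}.

\begin{theorem}[Ben Simon--Hartnick]\label{Main}
Let $G$ be a group.
\begin{itemize}
\item[(i)] Every quasi-total order on $G$ is admissible, and each of its growth functions is a nonzero homogeneous quasimorphism.
\item[(ii)] For every nonzero homogeneous quasimorphism $f$ on $G$ there is a quasi-total order on $G$ such that $f(u)>0$ and $f=f(u)\gamma_u$ for every dominant $u$.
\end{itemize}
\end{theorem}

Our proof uses the action only to verify the following condition, which for $c=e$ is ordinary totality.

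\begin{definition}
A bi-invariant partial order on $G$ is \emph{coarsely total} if there exists $c\in G$ such that
\begin{equation}\label{CT}
\forall x\in G:\quad x\geq e\quad\text{or}\quad x\leq c .
\end{equation}
\end{definition}

Let us compare this with the argument in \cite{BSH}, the only earlier proof known to us. For Part (i), that argument builds auxiliary quasimorphisms from the action and homogenizes them to a translation number. It then shows that the translation number sandwiches the order, and identifies it with the growth functions by the reconstruction theorem \cite[Prop.~3.3]{BSH12} (see also \cite{CHT}). For Part (ii), it builds a quasi-total triple, converts triples into half-space orders by a series of height estimates, and applies the reconstruction theorem again. The proof below needs no auxiliary quasimorphism, no sandwich condition and no triples, and it quotes no result. A single two-sided inequality, \eqref{Bracket}, gives the existence of $\gamma_u$, the bound on its defect and the identity $f=f(u)\gamma_u$.

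Several ingredients have predecessors. Trapping an element between powers of a fixed one goes back to H\"older \cite{Holder}. Ito \cite[Lemma~3]{Ito} used this device to obtain quasimorphisms from total left orders, and it is applied to total bi-invariant orders in \cite[Sec.~3.6]{BSH}. For partial orders on contactomorphism groups, the optimal upper and lower exponents are studied in \cite[Sec.~2.2]{FPR}. The last assertion of Proposition \ref{Growth} is our substitute for the reconstruction theorem, and estimate \eqref{Height} is a variant of the sandwich estimate in \cite[Sec.~2.2]{BSH}. Letting $G$ act on itself in Part (ii) is the idea of the tautological realization of \cite{BSH}, and the use of $f$ itself as a height is pointed out in \cite[Rem.~2.2]{BS}. What we add is condition \eqref{CT} and the observation that it suffices for the whole argument.

The proof of Theorem \ref{Main} occupies Section \ref{SecFound} and Subsection \ref{SecReal}. The remainder of the note is not needed for it. There we show that an admissible order is quasi-total exactly when it is coarsely total (Subsection \ref{SecIntrinsic}), and we recover the results \cite[Prop.~1.7, Cor.~1.8]{BSH} on quasi-total triples (Section \ref{SecTriples}).

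\section{Foundations of coarsely total orders}\label{SecFound}

\subsection{The growth functions of a coarsely total order}

In this subsection $\leq$ is a coarsely total order on $G$ with a dominant $u$. We abbreviate $p:=p_u$ and $\gamma:=\gamma_u$.

\begin{proposition}\label{Growth}
The limit defining $\gamma$ exists, and $\gamma$ is a homogeneous quasimorphism with $\gamma(u)=1$. Every homogeneous order-preserving function $f:G\to\R$ equals $f(u)\gamma$.
\end{proposition}

\begin{proof}
Since $u>e$, we have $u^r\leq u^s$ if and only if $r\leq s$. Dominance, applied to $x$ and $x^{-1}$, places $x$ between two powers of $u$, so $p(x)$ is an integer. Fix $N\geq1$ with $c\leq u^{N-1}$. By minimality of $p(x)$, the element $x^{-1}u^{p(x)-1}$ is not $\geq e$. By \eqref{CT} it is therefore $\leq u^{N-1}$, and we obtain
\begin{equation}\label{Bracket}
u^{p(x)-N}\leq x\leq u^{p(x)}\qquad(x\in G).
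\end{equation}

Apply this to $x^n$ and take $m$-th powers, where $m,n\geq 1$. This gives
\[
\frac{p(x^n)-N}{n}\leq\frac{p(x^{mn})}{mn}\leq\frac{p(x^n)}{n}.
\]
The same holds with $m$ and $n$ exchanged, so $p(x^n)/n$ and $p(x^m)/m$ differ by at most $N/n+N/m$. Hence $\gamma(x)$ exists, and passing to a subsequence shows $\gamma(x^m)=m\gamma(x)$ for $m\geq1$.

If $u^r\leq x\leq u^s$, then $nr\leq p(x^n)\leq ns$ for all $n\geq 1$, and so $r\leq\gamma(x)\leq s$. In particular $\gamma(u)=1$ and $\gamma(e)=0$. Applying this to the inequalities \eqref{Bracket} for $x$ and $y$, and to their product, we see that $\gamma(x)+\gamma(y)$ and $\gamma(xy)$ both lie in
\[
[\,p(x)+p(y)-2N,\ p(x)+p(y)\,].
\]
Thus $D(\gamma)\leq 2N$. For the pair $x^n,x^{-n}$ this says $n|\gamma(x)+\gamma(x^{-1})|\leq 2N$ for all $n\geq1$. Hence $\gamma(x^{-1})=-\gamma(x)$, and $\gamma$ is homogeneous.

Finally, if $f$ is homogeneous and order-preserving, then \eqref{Bracket} for $x^n$ yields
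\[
(p(x^n)-N)f(u)\leq nf(x)\leq p(x^n)f(u).
\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{From quasi-totality to coarse totality}

Part (i) of Theorem \ref{Main} is now reduced to the following statement.

\begin{proposition}\label{Coarse}
Every quasi-total order is admissible and coarsely total.
\end{proposition}

\begin{proof}
We use the notation of Definition \ref{DefQT}, increasing $w$ if necessary so that $w\geq1$. Put $\phi(x):=h(xa_0)$ and $W:=w+3d$. Let $x,y,k\in G$ and $b\in X$. By (D), each of $h(kyb,kya_0)$ and $h(kxb,kxa_0)$ is within $d$ of $h(b,a_0)$. Subtracting and using (D) once more, we find
\[
h(kyb,kxb)\geq h(kya_0,kxa_0)-2d\geq\phi(y)-\phi(x)-3d .
\]
In view of (W), this shows
\begin{equation}\label{Height}
\phi(y)-\phi(x)\geq W\;\Rightarrow\; y\geq x .
\end{equation}
By (U) there is a positive power $c$ of $g$ with $\phi(c)\geq\phi(e)+2W$, and $\phi(c^n)\to\infty$ as $n\to\infty$. So $c$ is a dominant by \eqref{Height}. Every $x\in G$ satisfies $\phi(x)\geq\phi(e)+W$ or $\phi(x)\leq\phi(c)-W$, and \eqref{Height} turns this alternative into \eqref{CT}.
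\end{proof}

\section{Constructions of quasi-total orders}

\subsection{Realizing a given quasimorphism}\label{SecReal}

We come to the second half of the theorem.

\begin{proof}[Proof of Theorem \ref{Main}(ii)]
Since $f$ is nonzero and homogeneous, it takes a positive value. After a positive rescaling we may assume that $f(g)=1$ for some $g\in G$. Let $G$ act on $X:=G$ by left multiplication, which is effective, and define
\[
a\prec b\;:\Leftrightarrow\; f(a)<f(b),\qquad h(a):=\lfloor f(a)\rfloor .
\]
Since $h(g^n)=n$, the map $h$ is onto and (U) holds with $a_0=e$. Condition (W) holds with $w=1$. For all $k,a$ the number $h(ka)-h(a)$ is within $D(f)+1$ of $f(k)$, so (D) holds with $d=2D(f)+2$. The induced order $\leq$ is therefore quasi-total.

Taking $k=b=e$ in the definition of $\leq$ shows that $x\leq y$ implies $f(x)\leq f(y)$. By Propositions \ref{Coarse} and \ref{Growth} we get $f=f(u)\gamma_u$ for every dominant $u$. Here $f(u)\geq f(e)=0$, and $f(u)\neq0$ because $f\neq 0$.
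\end{proof}

The proof of Theorem \ref{Main} is complete.

\begin{remark}
The translation number $\tau(x)=\lim_n h(x^na,a)/n$ of \cite[Sec.~2.1]{BSH} has not appeared so far, but it is easily matched with the growth functions. Suppose $x\leq y$. Then $x^na\preceq y^na$ for $n\geq 1$, and (W), with $w\geq1$, forces $h(x^na,y^na)<w$. So the homogeneous function $\tau$ preserves the order, and Proposition \ref{Growth} gives $\tau=\tau(u)\gamma_u$. This is \cite[Thm.~2.4]{BSH}.
\end{remark}

\subsection{An intrinsic characterization}\label{SecIntrinsic}

Nothing was lost in passing from the action to condition \eqref{CT}:

\begin{proposition}
A bi-invariant partial order is quasi-total if and only if it is admissible and coarsely total.
\end{proposition}

\begin{proof}
One implication is Proposition \ref{Coarse}. For the other, choose a dominant $u$ and let $p$ and $N$ be as in \eqref{Bracket}. The left action of $G$ on the poset $(G,\leq)$ induces the order $\leq$. Take $h:=p$. Since $p(u^n)=n$, this map is onto and (U) holds. If $p(a)-p(b)\geq N$, then
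\[
b\leq u^{p(b)}\leq u^{p(a)-N}\leq a,
\]
which is (W). Multiplying \eqref{Bracket} for $k$ and $a$ gives $p(k)-2N\leq p(ka)-p(a)\leq p(k)$, which implies (D) with $d=2N$.
\end{proof}

\section{Quasi-total triples}\label{SecTriples}

A \emph{quasi-total triple} in the sense of \cite[Def.~1.4]{BSH} is a poset $(X,\preceq)$ together with an order automorphism $T$ satisfying two conditions:
\begin{itemize}
\item[(T1)] for all $a,b\in X$ there is $n\geq1$ with $T^na\succ b$;
\item[(T2)] there is $M\geq 1$ such that any $a,b\in X$ satisfy $a\preceq T^jb$ or $b\preceq T^ja$ for some $0\leq j\leq M$.
\end{itemize}
An action of $G$ by order automorphisms commuting with $T$ is \emph{dominating} if $ga\succeq T^na$ for some $g\in G$, $a\in X$ and $n\geq1$.

\begin{proposition}\label{Special}
Every quasi-total order $\leq$ on $G$ is induced by the left action of $G$ on a quasi-total triple $(G,\leq,T)$, and this action is dominating.
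\end{proposition}

\begin{proof}
Let $u$ be a dominant and put $Ta:=au$. Dominance of $u$ gives (T1). Condition \eqref{CT} for $b^{-1}a$, with $c\leq u^{N-1}$, gives $b\leq a$ or $a\leq T^{N-1}b$, and hence (T2). The left action preserves and induces $\leq$, commutes with $T$, and satisfies $ue=Te$.
\end{proof}

Combined with Theorem \ref{Main}(ii), this proves \cite[Prop.~1.7]{BSH}. We also recover \cite[Cor.~1.8]{BSH}:

\begin{corollary}
A group $G$ has a dominating action on some quasi-total triple exactly when it carries a nonzero homogeneous quasimorphism.
\end{corollary}

\begin{proof}
A nonzero homogeneous quasimorphism yields such an action by Theorem \ref{Main}(ii) and Proposition \ref{Special}. Conversely, let $G$ act dominatingly on $(X,\preceq,T)$.

First note that $T^ma\preceq a$ is impossible for $m\geq1$. Otherwise every $T^na$ with $n\geq 1$ would lie below one of $a,Ta,\dots,T^{m-1}a$, and (T1) would fail for a maximal element $b$ of this finite set. As in \cite[Sec.~3.5]{BSH}, write $a\sqsubseteq b$ if $T^ja\preceq b$ for some $j\geq0$. By what we just noted, this is a partial order with $a\sqsubset Ta$ for all $a$. It is preserved by $G$ and $T^{\pm1}$, and by (T2) any $a,b$ satisfy $a\sqsubseteq T^Mb$ or $b\sqsubseteq T^Ma$.

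Fix $b\in X$ and put $L:=2M+1$. By (T1), each $a\in X$ lies between two points of the $T$-orbit of $b$, so there is a least integer $r$ with $a\sqsubseteq T^rb$. The alternative above, applied to $a$ and $T^{r-1-M}b$, gives
\[
T^{r-L}b\sqsubseteq a\sqsubseteq T^rb .
\]
Let $\Gamma$ be the group of automorphisms of $(X,\sqsubseteq)$ commuting with $T$, with the pointwise order, which is bi-invariant. Given $x\in\Gamma$, choose $s$ with $T^{s-L}b\sqsubseteq xb\sqsubseteq T^sb$. For every $a$, with $r$ as above, we then have
\[
T^{s-2L}a\sqsubseteq T^{r+s-2L}b\sqsubseteq T^{r-L}xb\sqsubseteq xa\sqsubseteq T^rxb\sqsubseteq T^{r+s}b\sqsubseteq T^{s+L}a .
\]
Thus $T^{s-2L}\leq x\leq T^{s+L}$. It follows that $T$ is a dominant of $\Gamma$ and that \eqref{CT} holds with $c=T^{3L}$.

By Proposition \ref{Growth}, $\gamma_T$ pulls back to a homogeneous quasimorphism on $G$. If $ga\succeq T^na$ with $n\geq 1$, then $g^ma\sqsupseteq T^{mn}a$ for all $m\geq1$. Hence $p_T(g^m)\geq mn$ and $\gamma_T(g)\geq n>0$.
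\end{proof}

\end{document}
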